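\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=60pt]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Random walks with spatio-temporal drift]{Limiting directions and fluctuations of random walks with spatio-temporal drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

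\begin{abstract}
We consider random walks in $\R^d$ with conditional drift $n^{-\beta}\|s\|^{\alpha-1}As$ at position $s$ and time $n$. For $A=I_d$, $0<\alpha\le\beta\le1$ and increments with more than two moments, Ngoc and Nguyen found three regimes and showed that, under the critical line, the rescaled norm converges. We treat all $0\le\alpha<1$, all $\beta$ and every matrix $A$ having an eigenvalue with positive real part, under the Lindeberg condition. Above and on the critical line we prove functional limit theorems. Under it, the walk almost surely follows a solution of the noiseless equation, and the rescaled walk converges to a point or winds around a torus, according to the spectrum of $A$. When the leading eigenvalue is real and semisimple, we also determine the fluctuations, which undergo a second phase transition, and show under a mild additional condition that the limiting direction has a density.
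\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Description of the model and main results}
Let $(X_n)_{n\ge1}$ be square-integrable random vectors in $\R^d$, adapted to a filtration $(\F_n)$, and put $S_0=0$ and $S_n=X_1+\dots+X_n$. We write $\|\cdot\|$ for the Euclidean norm and the operator norm. Given exponents $\alpha,\beta$ and a real $d\times d$ matrix $A$, define
\[
H(s):=\|s\|^{\alpha-1}As\quad(s\ne0),\qquad H(0):=0,\qquad \mu(s,n):=n^{-\beta}H(s).
\]
We study walks whose conditional drift at time $n\ge1$ is $\mu_n:=\mu(S_n,n)$. Ngoc and Nguyen \cite{NN1} introduced them under the name \textbf{random walks with spatio-temporal drift}. The noise is $U_1:=X_1$ and $U_{n+1}:=X_{n+1}-\mu_n$.

On the half-line the model is due to Menshikov and Volkov \cite{MV}. Their recurrence classification was recently completed in \cite{NN2}, and the superdiffusive growth exponent was identified in \cite{CMSW}. Gradinaru and Offret \cite{GO} found the scaling limits of the analogous one-dimensional diffusion. For $\beta=0$ and $-1<\alpha<0$, Menshikov and Wade \cite{MW} proved a strong law and a central limit theorem on the half-line. Limiting directions are known for time-homogeneous walks with radial drift \cite{MMW}, and for stochastic differential equations with suitable outward drift \cite{PP,Yu}.

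The closest earlier result is \cite[Theorem 1.1]{NN1}. The model in \cite{NN1} allows any $A$ whose eigenvalues have positive real parts, but that theorem assumes
\begin{equation}\label{eq:old}
A=I_d,\quad 0<\alpha\le\beta\le1,\quad \E[X_{n+1}X_{n+1}^\top\mid\F_n]=\Sigma,\quad \sup_n\E\|X_n\|^p<\infty\ \text{ for some }p>2 .
\end{equation}
For $\alpha<1$ it shows that $S_n/\sqrt n$ converges in distribution when $\alpha\le2\beta-1$. When $\alpha>2\beta-1$ it shows that $n^{-\gamma}\|S_n\|$ converges almost surely, where $\gamma=(1-\beta)/(1-\alpha)$. It does not address the direction of $S_n$ or the fluctuations. We work under the following weaker hypotheses.

\begin{assumption}\label{A1}
We have $0\le\alpha<1$ and $\beta\in\R$. There are a positive definite matrix $\Sigma$ and a number $\kappa\in\{0,1\}$ such that, for $n\ge1$,
\[
\E[X_{n+1}\mid\F_n]=\mu_n,\qquad \Gamma_n:=\E[U_{n+1}U_{n+1}^\top\mid\F_n]=\Sigma-\kappa\mu_n\mu_n^\top+\cE_n,
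\]
where $n^{-1}\sum_{k\le n}\E\|\cE_k\|\to0$.
\end{assumption}

\begin{assumption}\label{A2}
For every $\eps>0$, we have $n^{-1}\sum_{k\le n}\E\big[\|U_k\|^2\ind_{\{\|U_k\|>\eps\sqrt n\}}\big]\to0$.
\end{assumption}

The choice $\kappa=1$ prescribes the second moment of the increment, as in \eqref{eq:old}. The choice $\kappa=0$ prescribes its covariance and is possible for all $\alpha,\beta$. Assumption \ref{A2} cannot be dropped: if the $U_k$ are independent and $\P(U_k\neq0)=2^{-k}$, then with positive probability the walk never leaves the origin.

Let $\lambda$ be the largest real part of an eigenvalue of $A$. Let $E\subset\R^d$ be the sum of the real generalized eigenspaces for the eigenvalues with real part $\lambda$. Let $N$ be the nilpotent part of $A|_E$, let $m\ge1$ be minimal with $N^m=0$, and put $E_*:=N^{m-1}E$. Thus $E_*=E$ if $A$ is diagonalizable over $\mathbb C$. Let $d_*$ be the dimension over $\mathbb Q$ of the span of the imaginary parts of the eigenvalues of $A|_{E_*}$. When $\lambda>0$ and $\alpha>2\beta-1$, set
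\[
\gamma:=\frac{1-\beta}{1-\alpha}>\frac12,\qquad r:=\Big(\frac\lambda\gamma\Big)^{\frac1{1-\alpha}},\qquad
q(y):=\Big((1-\beta)\int_0^\infty\|e^{-uA}y\|^{1-\alpha}\rmd u\Big)^{\frac1{1-\alpha}}\quad(y\in E_*).
\]
We write $O^+(n^c)$ for a quantity that is $O(n^{c+\eps})$ for every $\eps>0$. Constants in almost sure estimates may be random. The letter $B$ denotes a standard Brownian motion in $\R^d$.

\begin{theorem}\label{thm1}
Let Assumptions \ref{A1} and \ref{A2} hold.
\begin{itemize}
\item[a.] \textbf{Above the critical line}: If $\alpha<2\beta-1$, then $(S_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in distribution to $\Sigma^{1/2}B$ in the Skorokhod space.
\item[b.] \textbf{On the critical line}: If $\alpha=2\beta-1$, then $(S_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in distribution to $(\sqrt t\,\xi_{\log t})_{t\ge0}$. Here $(\xi_u)_{u\in\R}$ is the stationary solution, unique in law, of
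\begin{equation}\label{eq:sde}
\mathrm d\xi_u=\big(-\tfrac12\xi_u+H(\xi_u)\big)\rmd u+\Sigma^{1/2}\rmd B_u .
\end{equation}
\item[c.] \textbf{Under the critical line}: If $\alpha>2\beta-1$ and $\lambda>0$, then the following hold almost surely.
\begin{itemize}
\item[(i)] There is a random solution $x$ of $\dot x(t)=\mu(x(t),t)$, defined for large $t$, such that $\|x(t)\|\asymp t^\gamma$ and
\[
S_n=x(n)+O^+(n^\nu),\qquad\text{where }\nu:=\max\{1/2,\gamma-1\}<\gamma .
\]
\item[(ii)] The set of limit points of $n^{-\gamma}S_n$ lies in $\{y\in E_*:q(y)=1\}$ and is homeomorphic to a torus of dimension $d_*$. In particular, $n^{-\gamma}S_n$ converges if and only if $d_*=0$.
\item[(iii)] If $d_*=0$, then $n^{-\gamma}S_n\to r\Theta$ for a random unit vector $\Theta\in E_*$. The law of $\Theta$ gives no mass to any proper linear subspace of $E_*$.
\end{itemize}
\end{itemize}
\end{theorem}

For $A=I_d$, part (c) says that the vector $n^{-\gamma}S_n$ converges, and not only its norm. For $A=\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$ the norm has the same limit, but the walk winds around the origin forever.

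We turn to the finer behavior under the critical line.

\begin{assumption}\label{A3}
We have $\alpha>2\beta-1$ and $\lambda>0$, and $Ay=\lambda y$ for all $y\in E$.
\end{assumption}

This covers $A=I_d$, and every symmetric $A$ with a positive eigenvalue. Define
\[
J:=\frac\gamma\lambda A-(1-\alpha)\gamma\,\Theta\Theta^\top,\qquad
\Sigma_\infty:=\begin{cases}\Sigma-r^2\Theta\Theta^\top&\text{if $\kappa=1$ and $\alpha=\beta$},\\ \Sigma&\text{otherwise.}\end{cases}
\]
We have $J\Theta=\alpha\gamma\Theta$, and $J$ agrees with $\gamma A/\lambda$ on $\R^d/\R\Theta$. So the spectrum of $J$ is deterministic: it is that of $\gamma A/\lambda$, with one copy of $\gamma$ replaced by $\alpha\gamma$. Let $P_+$ be the spectral projection of $J$ for the eigenvalues with real part greater than $1/2$, and let $P_-:=I_d-P_+$. Write $t^J:=e^{J\log t}$. A stable limit $\cN(0,\Xi)$ with random $\Xi$ is the corresponding Gaussian mixture.

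\begin{theorem}\label{thm2}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $\gamma<3/2$. The solution $x$ in Theorem \ref{thm1} can be chosen so that the following hold.
\begin{itemize}
\item[a.] \textbf{Strong approximation}: For some $\delta>0$, almost surely,
\[
S_n=x(n)+\sum_{k\le n}(n/k)^JP_-U_k-\sum_{k>n}(n/k)^JP_+U_k+n^Jw_0+O(n^{1/2-\delta}),
\]
where $w_0$ is a random vector in the sum of the generalized eigenspaces of $J$ for the eigenvalues with real part $1/2$.
\item[b.] \textbf{Non-resonant case}: If no eigenvalue of $J$ has real part $1/2$, then $(S_n-x(n))/\sqrt n$ converges stably to $\cN(0,\Xi)$, where
\[
\Xi=\int_0^1t^{-J}P_-\Sigma_\infty(t^{-J}P_-)^\top\rmd t+\int_1^\infty t^{-J}P_+\Sigma_\infty(t^{-J}P_+)^\top\rmd t .
\]
\item[c.] \textbf{Radial drift}: Let $A=I_d$, $\Pi:=I_d-\Theta\Theta^\top$ and $v_\Theta:=\Theta^\top\Sigma_\infty\Theta$. Then $x(t)=\rho(t)\Theta$ with $\rho(t)=(t^{1-\beta}/\gamma+L)^{1/(1-\alpha)}$, where the random variable $L$ vanishes if $\alpha\gamma\le1/2$. We have the stable limits
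\begin{gather*}
n^{\gamma-1/2}\Big(\frac{S_n}{\|S_n\|}-\Theta\Big)\to\cN\Big(0,\frac{\Pi\Sigma\Pi}{r^2(2\gamma-1)}\Big),\\
\frac{\|S_n\|-\rho(n)}{\sqrt n}\to\cN\Big(0,\frac{v_\Theta}{|1-2\alpha\gamma|}\Big)\ \text{ if }\alpha\gamma\ne\tfrac12,\qquad
\frac{\|S_n\|-\rho(n)}{\sqrt{n\log n}}\to\cN(0,v_\Theta)\ \text{ if }\alpha\gamma=\tfrac12 .
\end{gather*}
If $\alpha\gamma>1/2$, then $n^{-\alpha\gamma}(\|S_n\|-rn^\gamma)\to r^\alpha L/(1-\alpha)$ almost surely.
\end{itemize}
\end{theorem}

The second critical curve $\alpha\gamma=1/2$, that is $2\alpha\beta=3\alpha-1$, passes through the region \eqref{eq:old}. That region has $\gamma\le1$, so the restriction $\gamma<3/2$ excludes none of it. A threshold at real part $1/2$ is familiar from stochastic approximation near an isolated equilibrium \cite{Zh} and from the linear case \cite[Theorems 1.2 and 1.3]{NN1}.

\begin{theorem}\label{thm3}
Let Assumptions \ref{A1}--\ref{A3} hold, and suppose that
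\begin{equation}\label{eq:dini}
\sum_{n\ge1}\frac1n\,\E\Big[\|\cE_n\|+\|U_{n+1}\|^2\min\{1,\|U_{n+1}\|/\sqrt n\}\Big]<\infty .
\end{equation}
If $\dim E\ge2$, then $\Theta$ has a density with respect to the surface measure on the unit sphere of $E$. If $A=I_d$, $\gamma<3/2$, $\alpha\gamma>1/2$ and $\Sigma_\infty=\Sigma$, then $L$ has a density on $\R$.
\end{theorem}

Condition \eqref{eq:dini} follows from \eqref{eq:old}. So for $d\ge2$, under the very hypotheses of \cite[Theorem 1.1(c)]{NN1}, the walk has a limiting direction with an absolutely continuous law, even if it lives on a lattice. For the elephant random walk, densities of the limit were obtained in \cite{GLR} from fixed-point equations, which are not available here.

We do not treat $\lambda\le0$ under the critical line, nor the fluctuations when Assumption \ref{A3} fails or $\gamma\ge3/2$. Remarks \ref{rem:big} and \ref{rem:neg} give partial results for $\alpha\ge1$ and $\alpha<0$.

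\subsection{Structure of the paper and strategies of proofs}
Section \ref{sec2} contains the proof of Theorem \ref{thm1}.
\begin{itemize}
\item Above and on the critical line, a pathwise bound reduces tightness to the martingale invariance principle. On the line we identify the limit by the exponential change of time used in \cite{GO} and by ergodicity, as in \cite{NN1}.
\item Under the critical line, $\|S_n\|$ obeys no closed equation when $A$ is not scalar. Instead we write $S_{n+1}=(I_d+h_nA)S_n+U_{n+1}$ with an $\F_n$-measurable scalar $h_n$. This is a linear recursion run with the random clock $\sum h_n$. We first show that the clock cannot be slow, whatever the walk does. We then show that no leading eigendirection is missed. This step follows the two-stage scheme of Pemantle \cite{Pe} (see also \cite{RT}), but it uses only second moments and the Lindeberg condition. Finally we solve for the clock.
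\end{itemize}
Section \ref{sec3} contains the proofs of Theorems \ref{thm2} and \ref{thm3}. The first linearizes around $x$. The second applies Lindeberg's replacement method to the tail of a convergent series; the idea of obtaining a density from a local Gaussian approximation appears in \cite{FP}. The quoted results are stated in the appendices.

\section{Proof of Theorem \ref{thm1}}\label{sec2}
Put
\[
M_n:=\sum_{k\le n}U_k,\quad Z_n:=S_n-M_n=\sum_{k<n}\mu_k,\quad M_n^*:=\max_{k\le n}\|M_k\|,\quad R_n:=\max_{k\le n}\|S_k\|,\quad b_n:=\sum_{k<n}k^{-\beta}.
\]
By Assumption \ref{A1},
\begin{equation}\label{eq:var}
\E[\|U_{k+1}\|^2\mid\F_k]\le\tr\Sigma+d\|\cE_k\| .
\end{equation}
Hence $\sum_{k\le n}\E\|U_k\|^2=O(n)$. Doob's inequality, the Borel--Cantelli lemma and a dyadic decomposition give
\begin{equation}\label{eq:noise}
\E(M_n^*)^2=O(n),\qquad M_n^*=O^+(n^{1/2})\ \text{a.s.},\qquad \sum_kk^{-c}\,\E\|U_k\|^2<\infty\ \text{ for }c>1 .
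\end{equation}
Since $R_n\le M_n^*+\|A\|b_nR_n^\alpha$, we also have
\begin{equation}\label{eq:R}
R_n\le2M_n^*+(2\|A\|b_n)^{1/(1-\alpha)} .
\end{equation}

\subsection{Above the critical line}
We begin with a step that is valid whenever $\alpha\le2\beta-1$. In that case $b_n=O(n^{(1-\alpha)/2})$, so $\E R_n^2=O(n)$ by \eqref{eq:R}. Consequently $\E\|\mu_n\|^2=O(n^{\alpha-2\beta})\to0$, and $n^{-1}\sum_{k<n}\Gamma_k\to\Sigma$ in $L^1$. Proposition \ref{prop:clt}(a) gives
\begin{equation}\label{eq:fclt}
(M_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}\xrightarrow{d}\Sigma^{1/2}B .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}(a)]
Now $b_n=o(n^{(1-\alpha)/2})$. Hence $\max_{k\le n}\|Z_k\|\le\|A\|b_nR_n^\alpha=o(\sqrt n)$ in probability, and \eqref{eq:fclt} gives the claim.
\end{proof}

\begin{remark}\label{rem:big}
Part (a) also holds if $\kappa=1$ and $\beta>\alpha\ge1$. In this case $\sum_{k\le n}\E\|X_k\|^2=O(n)$, so $R_n=O^+(n)$ and $\sum_kk^{-\beta}R_k^{\alpha-1}<\infty$ a.s. Gronwall's lemma gives $R_n=O(M_n^*)=O^+(n^{1/2})$. Since $\beta-\alpha/2>1/2$, we get $\mu_n\to0$ and $Z_n=o(\sqrt n)$ a.s., and Proposition \ref{prop:clt}(a) applies again.
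\end{remark}

\subsection{On the critical line}
\begin{proof}[Proof of Theorem \ref{thm1}(b)]
Let $Y^n_t:=S_{\lfloor nt\rfloor}/\sqrt n$ and $M^n_t:=M_{\lfloor nt\rfloor}/\sqrt n$. Since $H$ is homogeneous of degree $\alpha=2\beta-1$, for $t\ge1/n$ we have
\begin{equation}\label{eq:int}
Y^n_t=M^n_t+\int_{1/n}^{\lfloor nt\rfloor/n}(\lfloor ns\rfloor/n)^{-\beta}H(Y^n_s)\rmd s .
\end{equation}
On the event $\{R_{\lfloor nT\rfloor}\le K\sqrt n\}$, the integrand is at most $\|A\|K^\alpha(s/2)^{-\beta}$ for $s\le T$, and $\beta<1$. Together with $\E R_n^2=O(n)$ and \eqref{eq:fclt}, this shows that $(Y^n,M^n)$ is tight and that its limit points are continuous.

Let $(Y,\Sigma^{1/2}B)$ be a limit point. By the Skorokhod representation we may assume that the convergence is almost sure and locally uniform. The martingales $M^n$ are bounded in $L^2$ at each fixed time, and $Y^n$ is adapted to their filtration. Hence $B$ is a martingale for the filtration generated by $(Y,B)$, and so it is a Brownian motion for that filtration.

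The process $Y-\Sigma^{1/2}B$ is absolutely continuous. By the occupation times formula, applied to one coordinate, $\{t:Y_t=0\}$ has Lebesgue measure zero. As $H$ is continuous away from the origin, dominated convergence in \eqref{eq:int} gives
\[
Y_t=\Sigma^{1/2}B_t+\int_0^ts^{-\beta}H(Y_s)\rmd s .
\]
Moreover $\E\|Y_t\|^2\le Ct$ by Fatou's lemma. By It\^o's formula, $\xi_u:=e^{-u/2}Y_{e^u}$ solves \eqref{eq:sde} on $\R$ for another Brownian motion, and $\sup_u\E\|\xi_u\|^2<\infty$.

The field $H$ is bounded if $\alpha=0$ and globally $\alpha$-H\"older if $\alpha>0$. So Proposition \ref{prop:erg} applies to \eqref{eq:sde}. Started at time $u-T$, it shows that the law of $\xi_u$ is within $Ce^{-cT}$ of the invariant law in total variation, for every $T$. Thus $\xi$ is the stationary solution, and the law of $Y$ is determined.
\end{proof}

\subsection{Under the critical line}
From now on $\alpha>2\beta-1$ and $\lambda>0$. Then $\beta<1$, and \eqref{eq:noise} and \eqref{eq:R} give
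\begin{equation}\label{eq:upper}
M_n^*=o(n^\gamma),\qquad R_n=O(n^\gamma),\qquad \mu_n=O(n^{\gamma-1})\qquad\text{a.s.}
\end{equation}
Let $h_n:=n^{-\beta}\|S_n\|^{\alpha-1}$ if $S_n\ne0$, and $h_n:=1$ otherwise. Then
\begin{equation}\label{eq:lin}
S_{n+1}=(I_d+h_nA)S_n+U_{n+1},\qquad Z_{n+1}=(I_d+h_nA)Z_n+h_nAM_n .
\end{equation}
We also use the truncated clock $g_n:=\min\{h_n,n^{-3/4}\}$, which satisfies $\sum g_n^2<\infty$.

The first lemma rests on a feedback: a slow clock keeps the walk small, and a small walk makes the clock fast.

\begin{lemma}\label{lem:clock}
For each $b\in(0,\gamma/\lambda)$ there is almost surely a finite $K$ such that
\[
\sum_{i=n}^{k-1}g_i\ge b\log(k/n)-K\qquad\text{for all }k\ge n\ge1 .
\]
\end{lemma}
\begin{proof}
Fix a sample point satisfying \eqref{eq:upper}, and choose $\lambda'>\lambda$ with $b\lambda'<\gamma$. We have $I_d+gA=e^{gA}(I_d+O(g^2))$, and all these factors commute. Hence
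\begin{equation}\label{eq:prod}
\Big\|\prod_{i=j}^{k-1}(I_d+g_iA)\Big\|\le C\exp\Big(\lambda'\sum_{i=j}^{k-1}g_i\Big)\qquad\text{for all }j\le k .
\end{equation}
If $h_i>g_i$, then $\|S_i\|^{1-\alpha}<i^{3/4-\beta}$, so $\|S_i\|=o(i^\gamma)$. By \eqref{eq:upper}, $Z_{i+1}=S_i-M_i+\mu_i$ is then $o(i^\gamma)$ along such indices.

Let $T\ge2$ be an integer. The constants $C,c>0$ below do not depend on $T$ or $n$. Suppose that $n$ is large, depending on $T$, and that
\[
\theta:=\sum_{i=n}^{Tn-1}g_i\le b\log T .
\]
For $k\in[n,Tn]$, let $j\in[n,k]$ be minimal such that $h_i=g_i$ for all $j\le i<k$. Either $j=n$ or $h_{j-1}>g_{j-1}$, and in both cases $\|Z_j\|\le Cn^\gamma$. Solving the second recursion in \eqref{eq:lin} from $j$ to $k$ and using \eqref{eq:prod}, we get
\[
\|S_k\|\le Ce^{\lambda'\theta}\big(\|Z_j\|+(1+\theta)M^*_{Tn}\big)\le CT^{b\lambda'}n^\gamma .
\]
Insert this bound into the definition of $g_i$ for $Tn/2\le i<Tn$. Since $1-\beta=\gamma(1-\alpha)$, we obtain
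\[
b\log T\ge\theta\ge c\min\big\{(Tn)^{1/4},\,T^{(1-\alpha)(\gamma-b\lambda')}\big\}.
\]
This is false when $T$ is large. Fix such a $T$. Then $\sum_{i=n}^{Tn-1}g_i>b\log T$ for all large $n$, and the lemma follows by adding consecutive windows.
\end{proof}

\begin{lemma}\label{lem:trap}
Let $\ell$ be a nonzero complex row vector with $\ell A=z\ell$ and $\Re z=\lambda$. Put $\phi_n:=\prod_{k<n}(1+zh_k)$. Almost surely, $\ell S_n/\phi_n$ converges to a nonzero limit, and $|\phi_n|\ge n^{\gamma-o(1)}$.
\end{lemma}
\begin{proof}
Assume $\|\ell\|=1$. Put $Y_k:=\ell S_k$ and $Y_k':=(1+zh_k)Y_k$, so that $Y_{k+1}=Y_k'+\ell U_{k+1}$. Fix $a\in(1/2,\gamma)$. Since $|1+zh_k|\ge1+\lambda g_k$ and $\sum g_k^2<\infty$, Lemma \ref{lem:clock} shows that almost surely one of the events
\[
\Omega_K:=\{|\phi_j/\phi_k|\le K(j/k)^a\text{ for all }k\ge j\ge1\},\qquad K=1,2,\dots,
\]
occurs. As $a$ is arbitrary, this gives the bound on $|\phi_n|$.

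We have $Y_n/\phi_n=\sum_{k\le n}\ell U_k/\phi_k$, and $\phi_k$ is $\F_{k-1}$-measurable for $k\ge2$. On $\Omega_K$ this sum agrees with the martingale obtained by deleting the terms with $|\phi_k|^{-1}>Kk^{-a}$. That martingale is bounded in $L^2$ by \eqref{eq:noise}. So $Y_n/\phi_n$ has an almost sure limit $\chi$.

Suppose that $\mathcal T:=\Omega_K\cap\{\chi=0\}$ has positive probability for some $K$, and let $\eta\in(0,1/4)$. By L\'evy's zero--one law there are $n_0$ and $G\in\F_{n_0}$ such that $\P':=\P(\,\cdot\mid G)$ satisfies $\P'(\mathcal T)\ge1-\eta$. Conditional expectations given $\F_k$ with $k\ge n_0$ are the same under $\P'$ as under $\P$. Since $\P'\le\P/\P(G)$, Assumptions \ref{A1} and \ref{A2} give, as $n\to\infty$,
\begin{equation}\label{eq:small}
\sum_{k\le n}\E'\|\cE_k\|=o(n),\qquad \E'\max_{k\le2n}\|U_k\|^2=o(n).
\end{equation}

\emph{Step 1: the process $Y$ reaches the diffusive scale.} Let $v:=\ell\Sigma\ell^*>0$ and $\eps:=\sqrt{v/8}$. For $n\ge n_0$, define
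\[
\sigma:=\inf\{k\ge n:|Y_k'|\ge\eps\sqrt n\}.
\]
Since $\ell\mu_k=zh_kY_k$ and $\Re z>0$, we have $|Y'_k|^2\ge|Y_k|^2+|\ell\mu_k|^2$. For either value of $\kappa$, therefore,
\[
\E[|Y_{k+1}|^2\mid\F_k]=|Y_k'|^2+\ell\Gamma_k\ell^*\ge|Y_k|^2+v-\|\cE_k\| .
\]
On $\{\sigma>n\}$ we have $|Y_{\sigma\wedge2n}|\le\eps\sqrt n+\max_{k\le2n}\|U_k\|$. Summing over $n\le k<\sigma\wedge2n$ and using \eqref{eq:small}, we get
\[
vn\,\P'(\sigma\ge2n)-o(n)\le\E'\big[|Y_{\sigma\wedge2n}|^2-|Y_n|^2\big]\le2\eps^2n+o(n).
\]
Hence $\P'(\sigma<2n)\ge1/2$ for large $n$.

\emph{Step 2: the later noise cannot cancel $Y'_\sigma$.} For $k\ge n$, set
\[
w_k:=\frac{\overline{Y'_\sigma}}{|Y'_\sigma|}\,\frac{\phi_{\sigma+1}}{\phi_{k+1}}
\qquad\text{if }\sigma\le k,\ \sigma<2n\text{ and }\Big|\frac{\phi_{\sigma+1}}{\phi_{k+1}}\Big|\le K\Big(\frac{2n}k\Big)^a,
\]
and $w_k:=0$ otherwise. Each $w_k$ is $\F_k$-measurable. Let $\Psi:=\Re\sum_{k\ge n}w_k\,\ell U_{k+1}$. Then $\E'\Psi=0$. By \eqref{eq:var} and \eqref{eq:small}, for large $n$,
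\[
\E'\Psi^2\le K^2\sum_{k\ge n}(2n/k)^{2a}\big(\tr\Sigma+d\,\E'\|\cE_k\|\big)\le C_Kn,
\]
where $C_K$ does not depend on $\eta$ or $G$. On $\{\sigma\ge2n\}$ we have $\Psi=0$. On $\mathcal T\cap\{\sigma<2n\}$ we have
\[
0=\phi_{\sigma+1}\chi=Y'_\sigma+\sum_{k\ge\sigma}\frac{\phi_{\sigma+1}}{\phi_{k+1}}\,\ell U_{k+1},
\]
and the size condition in the definition of $w_k$ holds for all $k\ge\sigma$. So on this event $\Psi=-|Y_\sigma'|\le-\eps\sqrt n$. Applying the Cauchy--Schwarz inequality on the complement of $\mathcal T$, we conclude that
\[
0=\E'\Psi\le-\eps\sqrt n\,(1/2-\eta)+\sqrt{C_Kn\eta}.
\]
For small $\eta$ this is a contradiction.
\end{proof}

The next lemma is deterministic.

\begin{lemma}\label{lem:rec}
Let $D$ be a real square matrix, let $c\in\R$, and let $(t_n)$ be increasing with $t_n\sim\log n$. Let $P$ be the spectral projection of $D$ for the eigenvalues with real part greater than $c$. If
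\[
y_{n+1}=e^{(t_{n+1}-t_n)D}y_n+O^+(n^{c-1}),
\]
then $y_n=e^{t_nD}w+O^+(n^c)$ for some $w$ in the range of $P$.
\end{lemma}
\begin{proof}
Write $e_n$ for the error term and $P':=I-P$. For some $c'>c$, every $\eps>0$ and all $t\ge0$, we have $\|e^{-tD}P\|\le Ce^{-c't}$ and $\|e^{tD}P'\|\le C_\eps e^{(c+\eps)t}$. So the series $w:=e^{-t_1D}Py_1+\sum_ke^{-t_{k+1}D}Pe_k$ converges, and
\[
y_n-e^{t_nD}w=e^{(t_n-t_1)D}P'y_1+\sum_{k<n}e^{(t_n-t_{k+1})D}P'e_k-\sum_{k\ge n}e^{(t_n-t_{k+1})D}Pe_k .
\]
Since $e^{t_k}=k^{1+o(1)}$, each of the three terms is $O^+(n^c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(c)]
All statements below hold almost surely. Let $\tau_n:=\sum_{k<n}h_k$.

\emph{Step 1: the walk follows an orbit of $e^{uA}$.} By Lemma \ref{lem:trap} and \eqref{eq:upper}, each fixed $\ell$ as in that lemma satisfies
\begin{equation}\label{eq:ell}
|\ell S_n|\asymp|\phi_n|=n^{\gamma+o(1)} .
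\end{equation}
Hence $\|S_n\|=n^{\gamma+o(1)}$ and $h_n=n^{-1+o(1)}$. In particular $\sum h_n^2<\infty$, so $|\phi_n|\asymp e^{\lambda\tau_n}$ and $\tau_n\sim(\gamma/\lambda)\log n$. By \eqref{eq:lin},
\[
Z_{n+1}-e^{h_nA}Z_n=O(h_n\|M_n\|+h_n^2\|Z_n\|)=O^+(n^{\nu-1}).
\]
Lemma \ref{lem:rec}, with $D=\gamma A/\lambda$, $t_n=\lambda\tau_n/\gamma$ and $c=\nu$, now gives
\begin{equation}\label{eq:orbit}
S_n=e^{\tau_nA}W+O^+(n^\nu).
\end{equation}
The random vector $W$ lies in the sum of the generalized eigenspaces of $A$ for the eigenvalues with real part greater than $\lambda\nu/\gamma>0$.

\emph{Step 2: the orbit is generic.} Let $P_E$ be the spectral projection onto $E$, and put
\[
V:=\frac{N^{m-1}P_EW}{(m-1)!}\in E_*,\qquad y(u):=e^{u(A-\lambda I_d)}V .
\]
Let $\ell_0$ be a fixed nonzero complex linear form on $E_*$ with $\ell_0A=z\ell_0$. Then $\ell:=\ell_0N^{m-1}P_E$ is nonzero and satisfies $\ell A=z\ell$. Since $\nu<\gamma$, \eqref{eq:ell} and \eqref{eq:orbit} force $\ell W\ne0$. Thus
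\begin{equation}\label{eq:gen}
\ell_0V\ne0 .
\end{equation}
So $V$ has a nonzero component in each eigenspace of $A|_{E_*}$. This restriction is diagonalizable over $\mathbb C$, and its eigenvalues have real part $\lambda$. Hence $\|y(u)\|\asymp1$. By Kronecker's theorem, the set of limit points of $y(u)$ as $u\to\infty$ is a torus $\mathbb T$ of dimension $d_*$. The Jordan decomposition gives
\begin{equation}\label{eq:jordan}
e^{uA}W=u^{m-1}e^{\lambda u}\big(y(u)+o(1)\big)\qquad\text{as }u\to\infty .
\end{equation}

\emph{Step 3: we solve for the clock.} Define
\[
f(u):=\|e^{uA}W\|^{1-\alpha},\qquad F(u):=(1-\alpha)\int_{-\infty}^uf(s)\rmd s .
\]
The integral converges because $e^{uA}W$ decays exponentially as $u\to-\infty$. By \eqref{eq:jordan} and dominated convergence,
\begin{equation}\label{eq:F}
\gamma F(u)\sim\big(u^{m-1}e^{\lambda u}q(y(u))\big)^{1-\alpha}\asymp f(u)\qquad\text{as }u\to\infty .
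\end{equation}
Since $(\log f)'$ is bounded and $\nu-\gamma\ge-1$, \eqref{eq:orbit} gives
\[
F(\tau_{n+1})-F(\tau_n)=(1-\alpha)h_nf(\tau_n)(1+O(h_n))=(1-\alpha)n^{-\beta}\big(1+O^+(n^{\nu-\gamma})\big).
\]
The errors here are $O^+(n^{\nu-\alpha\gamma-1})$, so they are summable when $\alpha\gamma>\nu$. Summing, we obtain
\begin{equation}\label{eq:L}
F(\tau_n)=n^{1-\beta}/\gamma+L+O^+(n^{\nu-\alpha\gamma}),
\end{equation}
where $L$ is a random variable, and we take $L=0$ when $\alpha\gamma\le\nu$.

For large $t$, define $\tau(t)$ by $F(\tau(t))=t^{1-\beta}/\gamma+L$, and put $x(t):=e^{\tau(t)A}W$. Then $\tau'(t)=t^{-\beta}\|x(t)\|^{\alpha-1}$, so $\dot x(t)=\mu(x(t),t)$. By \eqref{eq:F}, $\|x(t)\|\asymp t^\gamma$ and $(\log F)'\asymp1$ near $+\infty$. Hence \eqref{eq:L} gives $\tau_n-\tau(n)=O^+(n^{\nu-\gamma})$. With \eqref{eq:orbit}, this proves (i).

\emph{Step 4: the limit set.} By \eqref{eq:orbit}, \eqref{eq:jordan}, \eqref{eq:F} and \eqref{eq:L},
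\[
n^{-\gamma}S_n=\frac{y(\tau_n)}{q(y(\tau_n))}+o(1).
\]
As $\tau_n\to\infty$ and $h_n\to0$, the limit set of $y(\tau_n)$ is $\mathbb T$. The map $y\mapsto y/q(y)$ is continuous on $\mathbb T$. It is also injective there, because the component of $y$ in each eigenspace has constant norm on $\mathbb T$. This proves (ii).

If $d_*=0$, then $A$ acts on $E_*$ as multiplication by $\lambda$. So $y(u)=V$ and $q(V)=\|V\|/r$, and the limit is $r\Theta$ with $\Theta=V/\|V\|$. In this case \eqref{eq:gen} applies to every nonzero linear form on $E_*$, which proves (iii).
\end{proof}

\begin{remark}\label{rem:neg}
Part (c) remains true for $\alpha<0\le\beta$ if $\|s\|^{\alpha-1}$ is replaced by $\max\{1,\|s\|\}^{\alpha-1}$ in $\mu$ and $h_n$. The sign of $\alpha$ was used only for \eqref{eq:upper}, and the proof needs only $R_n=O(n^\gamma)$ and $\mu_n=o(n^\gamma)$. The drift is now bounded. Decomposing the path at its last visit to the ball of radius $n^\gamma$ gives $R_n\le n^\gamma+C+2M_n^*+\|A\|b_nn^{\alpha\gamma}=O(n^\gamma)$.
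\end{remark}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec3}
Assumptions \ref{A1}--\ref{A3} are in force in this section. The deterministic constant $\delta>0$ may decrease from line to line.

We now have $e^{uA}W=e^{\lambda u}(V+O(e^{-\delta u}))$, and hence $\lambda F(u)=(e^{\lambda u}\|V\|)^{1-\alpha}(1+O(e^{-\delta u}))$. Therefore, almost surely,
\begin{equation}\label{eq:rate}
n^{-\gamma}x(n)=r\Theta+O(n^{-\delta}),\qquad n^{-\gamma}S_n=r\Theta+O(n^{-\delta}).
\end{equation}
By homogeneity $\mu(s,n)=n^{\gamma-1}H(n^{-\gamma}s)$. Direct computation gives $H(r\Theta)=\gamma r\Theta$ and $\nabla H(r\Theta)=J$.

If $\kappa=1$, then $\|\mu_n\|^2\le\tr\Sigma+d\|\cE_n\|$, while $\liminf\|\cE_n\|=0$ a.s. This forces $\gamma\le1$. Since $\gamma=1$ means $\alpha=\beta$, in all cases
\begin{equation}\label{eq:Sig}
\Sigma_n:=\Sigma-\kappa\mu_n\mu_n^\top=\Sigma_\infty+O(n^{-\delta})\qquad\text{a.s.}
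\end{equation}

\subsection{Fluctuations}
\begin{lemma}\label{lem:weights}
Let $(w^{i}_{n,k})$, $1\le i\le l$, be deterministic real arrays. Suppose that each of them satisfies, for some $C,\theta>0$,
\[
|w_{n,k}|^2\le\frac Ck\min\Big\{\frac kn,\frac nk\Big\}^\theta\qquad\text{or}\qquad|w_{n,k}|^2\le\frac{C\,\ind_{\{k\le n\}}}{k\log n},
\]
and that $\sum_kw^i_{n,k}w^j_{n,k}\to c_{ij}$. Then the vectors $\sum_kw^i_{n,k}U_k$ converge jointly and stably to conditionally centered Gaussian vectors with cross-covariances $c_{ij}\Sigma_\infty$.
\end{lemma}
\begin{proof}
Let $a_k\ge0$ have Ces\`aro limit zero. Then $\sum_{2^j\le k<2^{j+1}}a_k/k\to0$ as $j\to\infty$, and so $\sum_k|w_{n,k}|^2a_k\to0$. Apply this to $a_k=\E\|\cE_{k-1}\|$ and, pathwise, to $a_k=\|\Sigma_{k-1}-\Sigma_\infty\|$. It follows that $\sum_{k\ge2}w^i_{n,k}w^j_{n,k}\Gamma_{k-1}\to c_{ij}\Sigma_\infty$ in probability.

Next let $a_k=\E[\|U_k\|^2\ind_{\{\|U_k\|>\eps\sqrt k\}}]$. This sequence has Ces\`aro limit zero: for any $\eta>0$, the terms with $k\le\eta n$ contribute $O(\eta n)$, and those with $\eta n<k\le n$ contribute $o(n)$ by Assumption \ref{A2}. As $|w_{n,k}|^2\le C'/k$, the arrays satisfy the Lindeberg condition.

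The term $k=1$ is negligible. By \eqref{eq:var}, we may truncate the series at a deterministic $k_n\uparrow\infty$ with a tail that tends to zero in $L^2$. Proposition \ref{prop:clt}(b) and the Cram\'er--Wold device complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) Since $\gamma<3/2$, we have $\nu=1/2$ and $D_n:=S_n-x(n)=O^+(n^{1/2})$. Also $\ddot x(t)=O(t^{\gamma-2})$, so $x(n+1)-x(n)=\mu(x(n),n)+O(n^{-1/2-\delta})$. By \eqref{eq:rate} and the smoothness of $H$ near $r\Theta$,
\[
\mu(S_n,n)-\mu(x(n),n)=n^{-1}(J+O(n^{-\delta}))D_n .
\]
Consequently
\[
D_{n+1}=(1+1/n)^JD_n+U_{n+1}+O^+(n^{-1/2-\delta}).
\]
Define
\[
\Lambda_n:=\sum_{k\le n}(n/k)^JP_-U_k-\sum_{k>n}(n/k)^JP_+U_k .
\]
Summation by parts and \eqref{eq:noise} show that the series converges and that $\Lambda_n=O^+(n^{1/2})$. Moreover $\Lambda_{n+1}=(1+1/n)^J\Lambda_n+U_{n+1}$.

Decrease $\delta$ so that no eigenvalue of $J$ has real part in $[1/2-\delta,1/2)$. Apply Lemma \ref{lem:rec} to $D_n-\Lambda_n$, with matrix $J$, $t_n=\log n$ and $c=1/2-\delta$. It gives
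\[
D_n-\Lambda_n=n^Jw_0+O^+(n^{1/2-\delta}),
\]
where $w_0$ involves only eigenvalues with real part at least $1/2$. The left side is $O^+(n^{1/2})$, so $P_+w_0=0$. This proves (a).

(b) Here $w_0=0$. Expand $t^J=\sum_{z,j}t^z(\log t)^jC_{z,j}$, where $z$ runs over the deterministic spectrum of $J$ and the matrices $C_{z,j}$ are functions of $\Theta$. Then $\Lambda_n/\sqrt n$ is a finite combination of sums $\sum_kw_{n,k}U_k$, with random matrix coefficients that do not depend on $n$. The weights are the real and imaginary parts of $n^{-1/2}(n/k)^z\log^j(n/k)$, restricted to $k\le n$ if $\Re z<1/2$ and to $k>n$ if $\Re z>1/2$.

These weights satisfy the first bound of Lemma \ref{lem:weights}, and the sums of their products are convergent Riemann sums. Stable convergence allows us to multiply by the random coefficients. Reassembling the expansion gives the covariance $\Xi$.

(c) For $A=I_d$ we have $x(t)=\|x(t)\|\Theta$ and $F(\tau(t))=\|x(t)\|^{1-\alpha}$, which gives the formula for $\rho$. Also $J=\gamma\Pi+\alpha\gamma\Theta\Theta^\top$. By (a),
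\[
\Pi S_n=-\Pi\sum_{k>n}(n/k)^\gamma U_k+o(\sqrt n).
\]
Hence $\|S_n\|-\Theta^\top S_n=O^+(n^{1-\gamma})=o(\sqrt n)$, and
\[
\|S_n\|-\rho(n)=\begin{cases}
\Theta^\top\sum_{k\le n}(n/k)^{\alpha\gamma}U_k+o(\sqrt n)&\text{if }\alpha\gamma<1/2,\\
\Theta^\top\sum_{k\le n}(n/k)^{1/2}U_k+O(\sqrt n)&\text{if }\alpha\gamma=1/2,\\
-\Theta^\top\sum_{k>n}(n/k)^{\alpha\gamma}U_k+o(\sqrt n)&\text{if }\alpha\gamma>1/2.
\end{cases}
\]
The stable limits follow from Lemma \ref{lem:weights}, since $\Pi\Sigma_\infty\Pi=\Pi\Sigma\Pi$ and $\|S_n\|\sim rn^\gamma$. The last assertion follows from $\rho(n)-rn^\gamma=(rn^\gamma)^\alpha\big(L/(1-\alpha)+o(1)\big)$.
\end{proof}

\subsection{Absolute continuity}
\begin{lemma}\label{lem:density}
Assume \eqref{eq:dini}, and let $c>1/2$. Let $(\vartheta_n)$ be an adapted sequence in $\R^l$ and $(a_n)$ an adapted sequence of $l\times d$ matrices. Define $e_{n+1}$ by
\[
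\vartheta_{n+1}-\vartheta_n=n^{-c}a_nU_{n+1}+e_{n+1}.
\]
Suppose that, almost surely, $\vartheta_n\to\vartheta$, $a_n=a+O(n^{-\delta})$, $\sum_nn^{c-1/2}\|e_{n+1}\|<\infty$, and $Q:=a\Sigma_\infty a^\top$ is positive definite. Then $\vartheta$ has a density.
\end{lemma}
\begin{proof}
Let $\bar n$ be the largest power of two not exceeding $n$. Put $Q_n:=a_{\bar n}\Sigma_{\bar n}a_{\bar n}^\top$ and $c_n:=\sum_{k\ge n}k^{-2c}\asymp n^{1-2c}$. Define the $\F_n$-measurable variables
\begin{align*}
\eps_n'&:=\frac1n\Big(n^{-1/2}+\|a_n\Gamma_na_n^\top-Q_n\|+\E\big[\|U_{n+1}\|^2\min\{1,\|U_{n+1}\|/\sqrt n\}\mid\F_n\big]\Big),\\
\eps_n''&:=\|Q_n-Q_{n-1}\|+n^{c-1/2}\|e_n\| .
\end{align*}
By \eqref{eq:Sig}, $Q_n=Q+O(n^{-\delta})$, and $Q_n$ changes only at powers of two. With \eqref{eq:dini}, this gives $\sum_n(\eps_n'+\eps_n'')<\infty$ a.s.

Fix $K>1$, $\eta>0$ and $n_0\ge2$. Let $\sigma$ be the first $n\ge n_0$ at which $\|a_n\|>K$, or $Q_n$ has an eigenvalue outside $[1/K,K]$, or $\sum_{k=n_0}^n(\eps_k'+\eps_k'')>\eta$.

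Let $\varphi$ be continuous on $\R^l$ with $|\varphi|\le1$. Write $\Phi(y,C):=\E\varphi(y+\zeta_C)$, where $\zeta_C\sim\cN(0,C)$. For matrices $Q',Q''$ with spectrum in $[1/K,K]$, differentiation of the Gaussian density gives
\begin{equation}\label{eq:gauss}
\|\nabla_y^j\Phi(y,c_nQ')\|\le C_Kn^{j(c-1/2)}\quad(j\le3),\qquad|\Phi(y,c_nQ')-\Phi(y,c_nQ'')|\le C_K\|Q'-Q''\| .
\end{equation}
On $\{n<\sigma\}$, set
\[
\Delta_{n+1}:=\Phi(\vartheta_n+n^{-c}a_nU_{n+1},c_{n+1}Q_n)-\Phi(\vartheta_n,c_nQ_n).
\]
Since $c_n=c_{n+1}+n^{-2c}$, the last term is the average of $\Phi(\vartheta_n+n^{-c}\zeta,c_{n+1}Q_n)$ over $\zeta\sim\cN(0,Q_n)$. Expand both terms to second order around $\vartheta_n$. The linear terms have conditional mean zero, and \eqref{eq:gauss} bounds the rest. We obtain $|\E[\Delta_{n+1}\mid\F_n]|\le C_K\eps_n'$.

Put $\Phi_n:=\Phi(\vartheta_n,c_nQ_n)$ on $\{n<\sigma\}$, and $\Phi_n:=0$ elsewhere. Using \eqref{eq:gauss} again,
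\[
|\Phi_{n+1}-\Phi_n-\Delta_{n+1}\ind_{\{n<\sigma\}}|\le C_K\eps''_{n+1}\ind_{\{n+1<\sigma\}}+\ind_{\{n+1=\sigma\}} .
\]
Moreover $\Phi_n\to\varphi(\vartheta)\ind_{\{\sigma=\infty\}}$ boundedly. Summing over $n\ge n_0$ and taking expectations, we find
\[
|\E\varphi(\vartheta)-\E\Phi_{n_0}|\le C_K\eta+2\P(\sigma<\infty).
\]
Now $\E\Phi_{n_0}$ is the integral of $\varphi$ against a mixture of nondegenerate Gaussian laws, and this mixture does not depend on $\varphi$. Hence the singular part of the law of $\vartheta$ has mass at most $C_K\eta+2\P(\sigma<\infty)$.

As $n_0\to\infty$, the upper limit of $\P(\sigma<\infty)$ is at most the probability that $\max\{\|a\|,\|Q\|,\|Q^{-1}\|\}\ge K$. Letting $\eta\to0$ and then $K\to\infty$ shows that the singular part vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\dim E=l+1\ge2$, and let $\ell_0,\dots,\ell_l$ be a basis of the real left eigenvectors of $A$ for $\lambda$. Their restrictions to $E$ are coordinates on $E$, and $\ell_0\Theta\ne0$ a.s. by Theorem \ref{thm1}(c). Below, a quotient with zero denominator is set to zero; this happens only finitely often.

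Put $\vartheta_n^i:=\ell_iS_n/\ell_0S_n$ for $1\le i\le l$, so that $\vartheta^i_n\to\vartheta^i:=\ell_i\Theta/\ell_0\Theta$. By \eqref{eq:lin}, for large $n$,
\[
\vartheta^i_{n+1}-\vartheta^i_n=\frac{(\ell_i-\vartheta_n^i\ell_0)U_{n+1}}{(1+\lambda h_n)\ell_0S_n+\ell_0U_{n+1}} .
\]
We apply Lemma \ref{lem:density} with $c=\gamma$, taking for $a_n$ the matrix with rows $n^\gamma(\ell_i-\vartheta_n^i\ell_0)/((1+\lambda h_n)\ell_0S_n)$. Then $e_{n+1}=O(n^{-2\gamma}\|U_{n+1}\|^2)$, and $\sum n^{-\gamma-1/2}\|U_{n+1}\|^2<\infty$ by \eqref{eq:noise}. By \eqref{eq:rate}, $a_n=a+O(n^{-\delta})$, where $a$ has rows $(\ell_i-\vartheta^i\ell_0)/(r\ell_0\Theta)$. These rows are linearly independent and annihilate $\Theta$. So $a\Sigma_\infty a^\top=a\Sigma a^\top$ is positive definite, and $\vartheta$ has a density. The map $\Theta\mapsto\vartheta$ is a diffeomorphism from each open hemisphere $\{\pm\ell_0>0\}$ onto $\R^l$. This proves the first claim.

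For the second claim, take $c=\alpha\gamma$ and $\vartheta_n:=\|S_n\|^{1-\alpha}-n^{1-\beta}/\gamma$. Then $\vartheta_n\to L$ by Theorem \ref{thm2}. Let
\[
a_n:=(1-\alpha)n^{\alpha\gamma}\|S_n\|^{-1-\alpha}S_n^\top=(1-\alpha)r^{-\alpha}\Theta^\top+O(n^{-\delta}).
\]
In the Taylor expansion of $\|S_{n+1}\|^{1-\alpha}$, the drift contributes $(1-\alpha)n^{-\beta}$ at first order. This cancels the increment of $n^{1-\beta}/\gamma$ up to $O(n^{-1-\beta})$. Hence $e_{n+1}=O(n^{-\gamma(1+\alpha)}\|X_{n+1}\|^2+n^{-1-\beta})$, and
\[
n^{\alpha\gamma-1/2}|e_{n+1}|=O\big(n^{-\gamma-1/2}\|U_{n+1}\|^2+n^{\gamma-5/2}\big).
\]
This is summable because $1/2<\gamma<3/2$. Since $\Sigma_\infty=\Sigma$ is positive definite, Lemma \ref{lem:density} applies.
\end{proof}

\appendix
\section{Martingale central limit theorems}
\begin{proposition}\label{prop:clt}
Let $(U_k)$ be square-integrable martingale differences in $\R^d$.
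\begin{itemize}
\item[a.] \textup{(\cite[Theorem VIII.3.33]{JS})} If Assumption \ref{A2} holds and $n^{-1}\sum_{k\le n}\E[U_kU_k^\top\mid\F_{k-1}]\to\Sigma$ in probability, then $n^{-1/2}\sum_{k\le nt}U_k$ converges in distribution to $\Sigma^{1/2}B_t$ in the Skorokhod space.
\item[b.] \textup{(\cite[Corollary 3.1]{HH})} Let $\zeta_{n,k}$, $k\le k_n$, be real square-integrable martingale differences for one filtration $(\F_k)$, with $k_n\uparrow\infty$. Suppose that $\sum_k\E[\zeta_{n,k}^2\ind_{\{|\zeta_{n,k}|>\eps\}}]\to0$ for every $\eps>0$, and that $\sum_k\E[\zeta_{n,k}^2\mid\F_{k-1}]$ converges in probability to a finite random variable $v$. Then $\sum_k\zeta_{n,k}\to\cN(0,v)$ stably.
\end{itemize}
\end{proposition}

\section{Ergodicity of the limiting diffusion}
The following result combines the well-posedness and Gaussian lower bound of \cite[Theorem 1.2]{MPZ} with Harris' theorem \cite[Theorem 1.2]{HM}, applied with the Lyapunov function $\|y\|^2$. The deduction is written out in \cite[Appendix D]{NN1}.

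\begin{proposition}\label{prop:erg}
Let $\Sigma$ be positive definite, and let $b:\R^d\to\R^d$ be Borel. Suppose that, for some $C,c>0$ and all $y,y'$,
\[
\|b(y)-b(y')\|\le C\max\{1,\|y-y'\|\},\qquad\langle y,b(y)\rangle\le C-c\|y\|^2 .
\]
Then $\mathrm d\xi_u=b(\xi_u)\rmd u+\Sigma^{1/2}\rmd B_u$ has a global weak solution, unique in law, for every initial law. It has a unique invariant probability measure $\pi$, and its transition kernel satisfies $\|P_u(y,\cdot)-\pi\|_{\mathrm{TV}}\le C'(1+\|y\|^2)e^{-c'u}$ for some $C',c'>0$.
\end{proposition}

\end{document}
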